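\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\providecommand{\abs}[1]{\lvert #1 \rvert}
\providecommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\EG}{\mathbb{E}_G\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\title{Property~($\tau$) of higher order for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\R^d$ which is log-concave with respect to the Gaussian measure, and let $f$ be orthogonal in $L_2(\mu)$ to the polynomials of degree less than $k$. We prove that if $f$ is $\eta\sqrt k$-Lipschitz, with $\eta\leq 1/20$, then it satisfies the inequality of property~($\tau$) with the cost $k\abs{y}^2/(4+20\eta)$. The constant $k/4$ and the scale $\sqrt k$ are optimal. This answers a question of Lehec. The main step is the dimension-free inequality
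\[ \int \abs{f}^p\,d\mu\leq \frac{p(p-1)}{2k}\int \abs{f}^{p-2}\abs{\nabla f}^2\,d\mu ,\qquad p\geq 2. \]
We also prove a version, with $k^2$ in place of $k$, for every log-concave measure on the unit ball. Both come from a subharmonicity principle for log-concave measures, based on H\"ormander's estimate.
\end{abstract}

\section{Introduction}
Write $c(y)=\abs{y}^2$ for the quadratic cost on $\R^d$, and $f\boxdot ac\,(x)=\inf_y\bigl(f(x+y)+a\abs{y}^2\bigr)$. Given a probability measure $\mu$, property~($\tau$) with cost $ac$ is the inequality
\begin{equation}\label{tau}
\int \e^{-f}\,d\mu\int \e^{f\boxdot ac}\,d\mu\leq 1 .
\end{equation}
For the standard Gaussian measure $\gamma_d$, Maurey \cite{maurey} proved it with $a=\frac14$. If $f$ is even one can take $a=\frac12$. As Artstein, Klartag and Milman \cite{akm} observed, this is Ball's functional form of the Blaschke--Santal\'o inequality. Caffarelli's contraction theorem carries both results over to measures that are log-concave with respect to $\gamma_d$ (and even, for the second one), see Klartag \cite{klartag}.

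Lehec \cite{lehec} derived the two inequalities from the Poincar\'e inequality. In his proof the constants $\frac14$ and $\frac24$ come from the first two non-zero eigenvalues of the Ornstein--Uhlenbeck operator. He asked whether the pattern continues when $f$ is orthogonal to the polynomials of degree at most $2$, and he pointed out that his argument needs evenness, as opposed to orthogonality to affine functions. Other extensions of the even case, such as those of \cite{akm,fathi}, use a barycentre condition and keep the constant $\frac12$. We answer the question in every degree, and for all measures that are log-concave with respect to $\gamma_d$.

For $\kappa\geq0$, we call a probability measure $\mu$ \emph{$\kappa$-log-concave} if it has a density $\e^{-V}$ such that $V-\frac\kappa2\abs{x}^2$ is convex, with values in $\R\cup\{+\infty\}$. For an integer $k\geq1$, let $\T_k(\mu)$ be the space of functions in $L_2(\mu)$ that are orthogonal to all polynomials of degree less than~$k$.

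\begin{thm}\label{thm-tau}
Let $\mu$ be $1$-log-concave, let $k\geq1$ and $0<\eta\leq\frac1{20}$. If $f\in\T_k(\mu)$ is Lipschitz with constant $\eta\sqrt k$, then \eqref{tau} holds with
\[ a=\frac{k}{4(1+5\eta)} . \]
\end{thm}

The constant $k/4$ is the best possible, and the gain of order $k$ is lost when the Lipschitz constant is a large multiple of $\sqrt k$; see the final remarks. To control the exponentials in \eqref{tau} we need a Poincar\'e inequality on $\T_k(\mu)$ in every $L_p$ with $p\geq2$. This is our main estimate.

\begin{thm}\label{thm-p}
Let $k\geq1$ and $2\leq p<\infty$. Let $f\colon\R^d\to\R$ be locally Lipschitz and belong to $\T_k(\mu)\cap L_p(\mu)$.
\begin{itemize}
\item[(i)] If $\mu$ is $1$-log-concave, then
\[ \int \abs{f}^p\,d\mu\leq \frac{p(p-1)}{2k}\int \abs{f}^{p-2}\abs{\nabla f}^2\,d\mu . \]
\item[(ii)] If $\mu$ is $0$-log-concave and supported in a ball of radius $R$, then
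\[ \int \abs{f}^p\,d\mu\leq \frac{4(p-1)^2R^2}{k^2}\int \abs{f}^{p-2}\abs{\nabla f}^2\,d\mu . \]
\end{itemize}
\end{thm}

By H\"older's inequality, the ratio $\norm{f}_p/\norm{\nabla f}_p$ is thus at most $p/\sqrt{2k}$ in the first case, and at most $2(p-1)R/k$ in the second. Summing over even $p$, we also find that a $1$-Lipschitz function in $\T_k(\mu)$ satisfies, in case (i),
\[ \int\cosh(\lambda f)\,d\mu\leq\Bigl(1-\frac{\lambda^2}{2k}\Bigr)^{-1},\qquad \lambda^2<2k . \]
So it concentrates exponentially at the scale $1/\sqrt k$, in every dimension. In case (ii), which includes the uniform measure on any convex body, the scale is $R/k$.

Let us compare with earlier work. For $\mu=\gamma_d$ and $p=2$, part (i) can be read from the Hermite expansion. For a general $\mu$ polynomials are no longer eigenfunctions, and Caffarelli's map does not preserve them. The case $k=1$ of (i) follows from a theorem of Heilman, Mossel and Oleszkiewicz \cite{hmo}. The case $k=p=2$ is close to an inequality of Cordero-Erausquin, Fradelizi and Maurey \cite{cfm}, who assume $\int\nabla f\,d\mu=0$ instead of orthogonality to linear functions. For $k=1$ and $p=2$, part (ii) is the Payne--Weinberger inequality \cite{pw}, up to the constant.

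When $p\neq2$ one cannot simply interpolate, because $\T_k(\mu)$ is a subspace. For $\mu=\gamma_d$, part (i) is the differential form of the Gaussian analogue of the heat smoothing inequality proposed by Mendel and Naor \cite{mn}. Estimates with a smaller power of $k$ come from \cite{mn,ei-cube}, and Eskenazis and Ivanisvili \cite{ei-tail} obtained inequalities of the right order on the line and for analytic polynomials. The counterexample of \cite{counter} shows that the restriction $p\geq2$ is necessary.

The proof takes place in $\C^d$. We let $\mu$ diffuse by the complex heat flow, and we measure $f$ as a linear form on the entire functions that are in $L_q$ of the diffused measure, where $q$ is the conjugate exponent. We show that this norm is a subharmonic function of a suitable complex time. Orthogonality to polynomials determines its decay at infinity, the gradient of $f$ determines its slope at $0$, and the maximum principle compares the two. Deducing subharmonicity of dual norms from H\"ormander's estimate is Berndtsson's idea \cite{berndtsson}, and the weight $\abs{G}^{q-2}$ is borrowed from Berndtsson and P\u aun \cite{bp}. Their theorems require jointly plurisubharmonic weights; here we use instead the covariance bound familiar from Eldan's stochastic localisation \cite{eldan}. The maximum principle in complex time was applied to the semigroup itself in \cite{ei-cube}. The passage from a Poincar\'e inequality to \eqref{tau} for Lipschitz functions is in the spirit of Bobkov, Gentil and Ledoux \cite{bgl}.

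Throughout, $p\geq2$ and $q=p/(p-1)\in(1,2]$. We write $z\cdot z'=\sum z_jz_j'$, without conjugation, and $\partial G=(\partial G/\partial z_j)_j$. The letter $W$ denotes a random vector of $\C^d$ with density $\pi^{-d}\e^{-\abs{z}^2}$, independent of everything else.

\section{An infinitesimal inequality}
We use two classical results.
\begin{itemize}
\item[-] The Brascamp--Lieb inequality \cite{bl}: if $\kappa>0$, the covariance matrix of a $\kappa$-log-concave measure is at most $\kappa^{-1}\mathrm{Id}$.
\item[-] H\"ormander's estimate \cite[Theorem 2.2.1$'$]{hormander}: if $m>0$ and $\Phi-m\abs{z}^2$ is plurisubharmonic on $\C^d$, then for every $\bar\partial$-closed $(0,1)$-form $\alpha$ in $L_2(\e^{-\Phi})$ there is a solution of $\bar\partial F=\alpha$ with $\int\abs{F}^2\e^{-\Phi}\leq m^{-1}\int\abs{\alpha}^2\e^{-\Phi}$.
\end{itemize}

Let $Y$ be a bounded random vector of $\R^d$ and let $Z=Y+W$. For $\epsilon\in\C$, $0<\sigma<1$ and any function $U\geq0$, a change of variables gives
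\begin{equation}\label{shift}
\E U\bigl((1+\epsilon)Y+\sigma W\bigr)=\E U(Z)L_{\epsilon,\sigma},\qquad
L_{\epsilon,\sigma}=\sigma^{-2d}\exp\Bigl(\abs{W}^2-\frac{\abs{W-\epsilon Y}^2}{\sigma^2}\Bigr).
\end{equation}
Maximising over $W$, we see that
\begin{equation}\label{Lbound}
L_{\epsilon,\sigma}\leq\sigma^{-2d}\exp\Bigl(\frac{\abs{\epsilon}^2\abs{Y}^2}{1-\sigma^2}\Bigr).
\end{equation}

\begin{lem}\label{local}
Assume that $Y$ is bounded and that its law is $\kappa$-log-concave, $\kappa\geq0$. Let $G$ be an entire function such that $\E\abs{G(Z)}^q=1$ and $\E\abs{W}^2\abs{G(Z)}^q<\infty$. Let $\sigma=\sigma(\epsilon)>0$ satisfy
\[ \sigma^2=1-\frac{\abs{\epsilon}^2}{1+\kappa}+o(\abs{\epsilon}^2) \]
as $\epsilon\to0$ in $\C$. Then there are an entire function $H$ and complex numbers $A,B$ such that
\begin{equation}\label{small}
\E\bigl\lvert (G+\epsilon H)\bigl((1+\epsilon)Y+\sigma W\bigr)\bigr\rvert^q\leq 1+\re(A\epsilon+B\epsilon^2)+o(\abs{\epsilon}^2).
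\end{equation}
\end{lem}

\begin{proof}
Functions on $\C^d$ are evaluated at $Z$, and we set $\EG U=\E\abs{G}^qU$. Let $\rho(z)=\pi^{-d}\,\E\e^{-\abs{z-Y}^2}$ be the density of $Z$, and let
\[ \omega=\frac q2\,\frac{\partial G}{G}. \]

\emph{Integration by parts.} Since $\abs{G}^q$ is plurisubharmonic, $\sum\partial_j\bar\partial_j\abs{G}^q$ is a positive measure. Off the zeros of $G$ its density is $\abs{\omega}^2\abs{G}^q$. Test it against $\chi(z/r)\rho(z)$, where $\chi$ is a smooth cut-off function, and move the derivatives to the test function. The result is at most $C\,\EG(1+\abs{W}^2)$ for all $r\geq1$. Hence $\EG\abs{\omega}^2<\infty$.

Let $H$ be any entire function such that $u=\frac q2H/G$ satisfies $\EG\abs{u}^2<\infty$. In the sense of distributions,
\[ \bar\partial_j\bigl(u\abs{G}^q\bigr)=\bar\omega_j\,u\abs{G}^q . \]
To see this, approximate $\bar G\abs{G}^{q-2}$ by $\bar G(\abs{G}^2+\delta)^{q/2-1}$, whose $\bar\partial_j$ derivative is dominated by $\abs{\partial G}\abs{G}^{q-2}$. Gaussian integration by parts reads $\E W_jU=\E\bar\partial_jU$ and $\E\bar W_jU=\E\partial_jU$. Applying it for fixed $Y$, we obtain for every bounded $\psi$
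\begin{equation}\label{ibp1}
\EG\psi(Y)\,u\,W_j=\EG\psi(Y)\,u\,\bar\omega_j .
\end{equation}
In the same way, and then by \eqref{ibp1} with $u=\omega_l$,
\begin{equation}\label{ibp2}
\EG\psi(Y)\,W_j\bar W_l=\EG\psi(Y)(\delta_{jl}+W_j\omega_l)=\EG\psi(Y)(\delta_{jl}+\bar\omega_j\omega_l).
\end{equation}
All the terms are integrable by the Cauchy--Schwarz inequality, so cut-offs produce no boundary term.

\emph{Expansion.} With $H$ and $u$ as above, the left side of \eqref{small} is $\EG\abs{1+\frac2q\epsilon u}^qL$, where $L=L_{\epsilon,\sigma}$. We have the pointwise expansions
\begin{align*}
\abs{1+\tfrac2q\epsilon u}^q&=1+2\re(\epsilon u)+\abs{\epsilon u}^2+(1-\tfrac2q)\re(\epsilon^2u^2)+o(\abs{\epsilon}^2),\\
L&=1+2\re(\bar\epsilon\,Y\cdot W)+\re\bigl(\bar\epsilon^2(Y\cdot W)^2\bigr)\\
&\qquad+\abs{\epsilon}^2\Bigl(\abs{Y\cdot W}^2-\abs{Y}^2-\frac{\abs{W}^2-d}{1+\kappa}\Bigr)+o(\abs{\epsilon}^2).
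\end{align*}
Their product may be integrated term by term. Indeed $0\leq\abs{1+z}^q-1-q\re z\leq\abs{z}^2$ for all $z\in\C$. Moreover $L\leq C$ for small $\epsilon$, by \eqref{Lbound}. Distinguishing whether $\abs{\epsilon}(1+\abs{W})$ is at most $1$ or not, we deduce that
\[ \abs{L-1}\leq C\abs{\epsilon}(1+\abs{W}),\qquad \abs{L-1-2\re(\bar\epsilon\,Y\cdot W)}\leq C\abs{\epsilon}^2(1+\abs{W})^2 . \]
So dominated convergence applies, and the left side of \eqref{small} equals
$1+\re(A\epsilon+B\epsilon^2)+K\abs{\epsilon}^2+o(\abs{\epsilon}^2)$, where
\[ K=\EG\Bigl(\abs{u}^2+2\re(u\,Y\cdot W)+\abs{Y\cdot W}^2-\abs{Y}^2-\frac{\abs{W}^2-d}{1+\kappa}\Bigr). \]
By \eqref{ibp1} and \eqref{ibp2} the dimension disappears from this expression:
\begin{equation}\label{K}
K=\EG\abs{u+Y\cdot\omega}^2-\frac1{1+\kappa}\,\EG\abs{\omega}^2 .
\end{equation}

\emph{Choice of $H$.} It remains to make $K\leq0$. Let $m(z)$ and $\Gamma(z)$ be the mean and the covariance matrix of $Y$ given $Z=z$. This conditional law has density proportional to $\e^{2\re z\cdot y-\abs{y}^2}$ with respect to the law of $Y$. It is therefore $(2+\kappa)$-log-concave, and
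\[ 0\leq\Gamma\leq b\,\mathrm{Id},\qquad b=\frac1{2+\kappa}. \]
Differentiating under the integral sign, we get
\[ \bar\partial_j(-\log\rho)=z_j-m_j,\qquad \partial_lm_j=\bar\partial_lm_j=\Gamma_{jl}. \]
Set $\Phi=-\log\rho+(2-q)\log\abs{G}$. As $q\leq2$, the function $\Phi-(1-b)\abs{z}^2$ is plurisubharmonic. The form $\alpha=\bar\partial(m\cdot\partial G)$ has coefficients $\Gamma\,\partial G$, so $\abs{\alpha}\leq b\abs{\partial G}$. H\"ormander's estimate gives $F$ with $\bar\partial F=\alpha$ and
\[ \EG\Bigl\lvert\frac q2\,\frac FG\Bigr\rvert^2\leq\frac{b^2}{1-b}\,\EG\abs{\omega}^2 . \]
The function $H=F-m\cdot\partial G$ is entire, and $u+m\cdot\omega=\frac q2F/G$. Since $m$ is bounded, $\EG\abs{u}^2<\infty$. Conditioning on $Z$, we find
\[ \EG\abs{u+Y\cdot\omega}^2=\EG\abs{u+m\cdot\omega}^2+\EG\Gamma\omega\cdot\bar\omega\leq\Bigl(\frac{b^2}{1-b}+b\Bigr)\EG\abs{\omega}^2 . \]
The last constant is $b/(1-b)=1/(1+\kappa)$, so $K\leq0$ by \eqref{K}.
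\end{proof}

\section{Subharmonicity}
In this section and the next one, $\mu$ is $\kappa$-log-concave with \emph{compact support}, $\kappa\geq0$, and $X$ has law $\mu$. Functions may take complex values.

\begin{Def}
For $t>0$, an entire function $g$ and $f\in L_p(\mu)$, we set
\[ M_t(g)=\bigl(\E\abs{g(X+\sqrt t\,W)}^q\bigr)^{1/q},\qquad
N_t(f)=\sup\Bigl\{\Bigl\lvert\int fg\,d\mu\Bigr\rvert : M_t(g)\leq1\Bigr\}. \]
We also introduce the change of time $t(s)=(\e^{\kappa s}-1)/\kappa$, with $t(s)=s$ if $\kappa=0$.
\end{Def}

Since $\abs{g}^q$ is plurisubharmonic, $M_t(g)$ is non-decreasing in $t$ and at least $\norm{g}_{L_q(\mu)}$. Thus $N_t$ is a seminorm, non-increasing in $t$, and
\begin{equation}\label{trivial}
N_t(f)\leq\norm{f}_p .
\end{equation}
By the sub-mean value inequality, Montel's theorem and Fatou's lemma, the set $\{M_t\leq1\}$ is compact for locally uniform convergence. So the supremum is attained.

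Also, $N_t(f)$ is continuous in $t$. Indeed, for $r<1$ close to $1$, formulas \eqref{shift} and \eqref{Lbound} with $Y=X/\sqrt t$, $\epsilon=r-1$ and $\sigma^2=r$ give
\[ M_{t/r}\bigl(g(r\,\cdot)\bigr)\leq\bigl(1+C(1-r)\bigr)M_t(g), \]
while $\abs{g(rx)-g(x)}\leq C(1-r)M_t(g)$ on the support of $\mu$. The constants are locally uniform in~$t$.

\begin{lem}\label{subh}
Let $w\mapsto f_w$ be a holomorphic map from the half-plane $\{\re w>0\}$ to $L_p(\mu)$. Then
\[ N(w)=N_{t(\re w)}(f_w) \]
is a continuous subharmonic function.
\end{lem}

\begin{proof}
Continuity follows from the preceding discussion and \eqref{trivial}. By Blaschke's criterion, it is enough to show that for every $w_0$ the mean of $N$ on the circle of radius $r$ around $w_0$ is at least $N(w_0)-o(r^2)$. We may assume that $N(w_0)>0$. Let $s_0=\re w_0$ and $t_0=t(s_0)$, and let $g$ attain the supremum defining $N(w_0)$. Set
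\[ Y=X/\sqrt{t_0},\qquad G(z)=g(\sqrt{t_0}\,z). \]
The law of $Y$ is $\kappa t_0$-log-concave and $\E\abs{G(Z)}^q=1$.

We first check the moment condition of Lemma~\ref{local}. The integral $\int f_{w_0}(x)g((1-\delta)x)\,d\mu$ is a smooth function of $\delta$. As $g$ is extremal, it follows that
\[ \EG L_{-\delta,1-\delta}=M_{t_0}\bigl(g((1-\delta)\,\cdot)\bigr)^q\geq1-C\delta \]
for small $\delta>0$. On the other hand $L_{-\delta,1-\delta}\leq1+C\delta$ by \eqref{Lbound}. So the variables $(1+C\delta-L_{-\delta,1-\delta})/\delta$ are non-negative and have bounded expectations under $\mathbb{E}_G$. They tend to $C-2d+2\abs{W}^2+2\re Y\cdot W$, and Fatou's lemma gives $\EG\abs{W}^2<\infty$.

Let $\ell_1$ and $\ell_2$ be the first two derivatives of $\log t(s)$ at $s_0$. Since $t'=1+\kappa t$,
\[ \ell_1=\frac{1+\kappa t_0}{t_0},\qquad \ell_2=-\frac{1+\kappa t_0}{t_0^2}=-\frac{\ell_1^2}{1+\kappa t_0}. \]
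For small $h\in\C$, set $t_h=t(s_0+\re h)$ and define $\epsilon$ and $\sigma>0$ by
\[ 1+\epsilon=\exp\bigl(-\tfrac12\ell_1h-\tfrac18\ell_2h^2\bigr),\qquad \sigma^2=\abs{1+\epsilon}^2\,t_h/t_0 . \]
The map $h\mapsto\epsilon$ is biholomorphic near $0$. Using $2(\re h)^2=\abs{h}^2+\re(h^2)$, we obtain
\[ \log\sigma^2=\tfrac14\ell_2\abs{h}^2+O(\abs{h}^3)=-\frac{\abs{\epsilon}^2}{1+\kappa t_0}+O(\abs{\epsilon}^3). \]
Hence Lemma~\ref{local} applies, with $\kappa t_0$ in place of $\kappa$. With the function $H$ that it provides, let
\[ g_h(z)=(G+\epsilon H)\bigl((1+\epsilon)z/\sqrt{t_0}\bigr). \]
By rotation invariance of $W$, the left side of \eqref{small} is $M_{t_h}(g_h)^q$. Testing $f_{w_0+h}$ against $g_h$, and using $1+x\leq\e^x$, we get
\[ N(w_0+h)\geq\Bigl\lvert\e^{-(A\epsilon+B\epsilon^2)/q}\int f_{w_0+h}\,g_h\,d\mu\Bigr\rvert-o(\abs{h}^2). \]
The first term on the right is the modulus of a holomorphic function of $h$, and equals $N(w_0)$ at $h=0$. Its means on small circles are therefore at least $N(w_0)$.
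\end{proof}

Orthogonality to polynomials enters through the next lemma, a form of Schwarz's lemma.

\begin{lem}\label{schwarz}
If $\kappa>0$ and $f\in\T_k(\mu)\cap L_p(\mu)$, then for all $t>0$
\[ N_t(f)\leq(1+\kappa t)^{-k/2}\norm{f}_p . \]
\end{lem}

\begin{proof}
In this proof constants may depend on everything except $t$ and $g$. Let $t$ be large and $M_t(g)\leq1$. The density of $X+\sqrt t\,W$ is at least $C^{-1}t^{-d}$ on the centred ball of radius $2\sqrt t$. By the sub-mean value inequality, $\abs{g}\leq C$ on the ball of radius $\sqrt t$. By Cauchy's estimates, on the support of $\mu$ the function $g$ is within $Ct^{-k/2}$ of its Taylor polynomial of degree $k-1$ at $0$. Hence $N_t(f)\leq Ct^{-k/2}$.

Now apply Lemma~\ref{subh} to $f_w=\e^{\kappa kw/2}f$. The function $N$ is subharmonic and bounded on the half-plane, and its upper limits on the boundary are at most $\norm{f}_p$ by \eqref{trivial}. So $N\leq\norm{f}_p$ everywhere. This is the claim, since $\e^{\kappa s}=1+\kappa t(s)$.
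\end{proof}

\section{Linearisation}
We now look at the slope at time $0$. For a function $g$ we write
\[ Jg=\abs{g}^{q-2}\bar g,\qquad I(g)=\int\abs{g}^{q-2}\abs{\nabla g}^2\,d\mu , \]
where both $Jg$ and the integrand are set to $0$ on $\{g=0\}$. If $\norm{g}_q=1$, then $\norm{Jg}_p=1$ and $\int g\,Jg\,d\mu=1$.

\begin{lem}\label{slope}
Let $f\in L_p(\mu)$ and $\Lambda,S>0$ satisfy $N_{t(S)}(f)\leq\e^{-\Lambda S}\norm{f}_p$. Let $g$ be real and locally Lipschitz, with $\norm{g}_q=1$, and set $\delta=\norm{Jg-f}_p$. Then
\[ \frac q2\,I(g)\geq2\Lambda\bigl(1-(p-1)\delta^2\bigr)-\frac{8\delta+4\delta^2}{S}. \]
\end{lem}

\begin{proof}
It is enough to prove the same inequality when $g$ is a complex polynomial whose modulus is bounded below on $\R^d$ by a positive constant. Indeed, by mollification and Weierstrass' theorem there are real polynomials $g_n$ such that $g_n\to g$ uniformly on the support of $\mu$ and $\nabla g_n\to\nabla g$ in $L_2(\mu)$. We apply the inequality to $g_n+i\epsilon$, normalised, and let $n\to\infty$ and then $\epsilon\to0$. This is legitimate because $J\colon L_q\to L_p$ is continuous and $I(g+i\epsilon)\leq I(g)$; recall that $\nabla g=0$ almost everywhere on $\{g=0\}$.

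So let $g$ be such a polynomial. For $x\in\R^d$, the variable $v=g(x+\sqrt t\,W)/g(x)-1$ satisfies
\[ \E v=\E v^2=0,\qquad \E\abs{v}^2=t\,\abs{\nabla g(x)}^2/\abs{g(x)}^2+O(t^2). \]
Expanding $\abs{1+v}^q$ as in Lemma~\ref{local}, we get $M_t(g)^q=1+\frac{q^2}4tI(g)+o(t)$, that is
\begin{equation}\label{Mt}
M_t(g)^2=1+\tfrac q2\,t\,I(g)+o(t).
\end{equation}

Set $r=Jg-f$ and $\beta=\int rg\,d\mu$, so that $\abs{\beta}\leq\delta$. With $\zeta=\e^{-\Lambda w}$, let
\[ f_w=\zeta^{-1}f+r=\zeta^{-1}\bigl(Jg+(\zeta-1)r\bigr), \]
and let $N$ be the function of Lemma~\ref{subh}. Then $N^2$ is subharmonic and bounded on the strip $0<\re w<S$. We compare it with the harmonic function
\[ \phi(w)=1+2\re\bigl(\beta(\zeta-1)\bigr)+2(p-1)\delta^2(1-\re\zeta). \]
As $p\geq2$, H\"older's inequality shows that the second derivative of $\norm{\cdot}_p^2$ in a direction $F$ is at most $2(p-1)\norm{F}_p^2$. When $\re w=0$ we have $\abs{\zeta}=1$ and $\abs{\zeta-1}^2=2(1-\re\zeta)$, so Taylor's formula at $Jg$ gives $\norm{f_w}_p^2\leq\phi(w)$. By \eqref{trivial}, this bounds the upper limits of $N^2$ on that side of the strip. When $\re w=S$, the hypothesis gives $N\leq\norm{f}_p+\delta\leq1+2\delta$, whereas $\phi\geq1-4\delta$. By the maximum principle,
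\[ N(w)^2\leq\phi(w)+(8\delta+4\delta^2)\,\frac{\re w}{S} \]
in the strip. On the other hand, for real $w=s$, testing against $g$ gives
\[ N(s)^2\geq\frac{\abs{1+\beta(\zeta-1)}^2}{\zeta^2M_{t(s)}(g)^2}. \]
Both bounds tend to $1$ as $s\to0$. We compare the terms of order $s$, using \eqref{Mt} and $t(s)\sim s$:
\[ -2\Lambda\re\beta+2\Lambda-\frac q2\,I(g)\leq-2\Lambda\re\beta+2\Lambda(p-1)\delta^2+\frac{8\delta+4\delta^2}{S}.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm-p}}
Let $\mu$ be $1$-log-concave. We claim that for every $f\in\T_k(\mu)\cap L_p(\mu)$ and every real locally Lipschitz $g$ with $\norm{g}_q=1$,
\begin{equation}\label{master}
\frac q2\,I(g)\geq k\bigl(1-(p-1)\norm{Jg-f}_p^2\bigr).
\end{equation}
If the support is compact, Lemma~\ref{schwarz} allows us to use Lemma~\ref{slope} with $\kappa=1$, $\Lambda=k/2$ and any $S$, and we let $S\to\infty$. In general, let $\mu_n$ be $\mu$ conditioned on the centred ball of radius $n$; it is still $1$-log-concave. Let $P_n$ be the projection of $f$ in $L_2(\mu_n)$ onto the polynomials of degree less than $k$. The Gram matrices of the monomials converge to an invertible matrix, and the corresponding moments of $f$ tend to $0$. So the coefficients of $P_n$ tend to $0$. We apply \eqref{master} to $\mu_n$, $f-P_n$ and $g/\norm{g}_{L_q(\mu_n)}$, and pass to the limit.

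Now let $f$ be as in the theorem, with $\norm{f}_p=1$, and take $g=\abs{f}^{p-2}f$. Then
\[ Jg=f,\qquad I(g)=(p-1)^2\int\abs{f}^{p-2}\abs{\nabla f}^2\,d\mu . \]
Since $q(p-1)=p$, inequality \eqref{master} gives (i).

For (ii) we may assume that the ball is centred at $0$. Let $\kappa=qk/R^2$, and let $\nu=\psi\mu$ be the probability measure with $\psi$ proportional to $\e^{-\kappa\abs{x}^2/2}$. It is $\kappa$-log-concave, and on the ball $\psi$ lies between $m$ and $m\,\e^{qk/2}$ for some $m>0$. The function $f/\psi$ belongs to $\T_k(\nu)$, and its norm in $L_p(\nu)$ is at most $m^{-1/q}$. The norm $M_t$ relative to $\nu$ is at most $m^{1/q}\e^{k/2}$ times the one relative to $\mu$. So Lemma~\ref{schwarz}, applied to $\nu$, shows that for the measure $\mu$
\[ N_t(f)\leq\e^{k/2}(1+\kappa t)^{-k/2}. \]
At $t=S=(\e^2-1)/\kappa$ the right side is $\e^{-k/2}$. We apply Lemma~\ref{slope} to $\mu$, viewed as a $0$-log-concave measure, with $\Lambda=k/(2S)$ and the same $g$ as before. Here $\delta=0$, and we obtain
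\[ I(g)\geq\frac{4\Lambda}{q}=\frac{2k^2}{(\e^2-1)R^2}\geq\frac{k^2}{4R^2}. \]
This is (ii). \qed

\section{Proof of Theorem~\ref{thm-tau}}
Let $\Pi$ be the orthogonal projection of $L_2(\mu)$ onto $\T_k(\mu)$. Taking $p=q=2$ in \eqref{master}, with $\Pi g$ in the role of $f$, we get for every Lipschitz function $g$
\begin{equation}\label{proj}
k\,\norm{\Pi g}_2^2\leq\int\abs{\nabla g}^2\,d\mu .
\end{equation}

Set $\theta=1+5\eta$ and $s=2\theta/k$, and let $Q_uf=f\boxdot\frac{c}{2u}$, so that $f\boxdot ac=Q_sf$. By the Hopf--Lax formula \cite[Section 3.3]{evans}, $Q_uf(x)$ is Lipschitz in $(u,x)$, with constant $\eta\sqrt k$ in $x$, and $\partial_uQ_uf=-\frac12\abs{\nabla Q_uf}^2$ almost everywhere. Hence the function $D=f-Q_sf$ satisfies
\[ 0\leq D\leq\theta\eta^2,\qquad \delta:=\int D\,d\mu=\frac12\int_0^s\norm{\nabla Q_uf}_2^2\,du,\qquad \norm{D}_2^2\leq\theta\eta^2\delta . \]
Choose $u\in(0,s)$ such that $\norm{\nabla Q_uf}_2^2\leq2\delta/s=k\delta/\theta$. Since $f=\Pi f$ and $0\leq f-Q_uf\leq D$, inequality \eqref{proj} yields
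\begin{equation}\label{var}
\norm{f}_2\leq\norm{\Pi Q_uf}_2+\norm{D}_2\leq(1+\theta\eta)\sqrt{\delta/\theta}.
\end{equation}

Next, Theorem~\ref{thm-p} with $p=2j$ reads
\[ \int\frac{f^{2j}}{(2j)!}\,d\mu\leq\frac{\eta^2}2\int\frac{f^{2j-2}}{(2j-2)!}\,d\mu . \]
Thus $\norm{f}_2\leq\eta$ and $\int\cosh f\,d\mu\leq1+\norm{f}_2^2/(2-\eta^2)$. It follows that
\begin{equation}\label{loss}
\int\e^{-f}\,d\mu\int\e^{f}\,d\mu\leq\Bigl(\int\cosh f\,d\mu\Bigr)^2\leq1+(1+\eta^2)\norm{f}_2^2 .
\end{equation}

We now estimate what is gained by replacing $f$ with $Q_sf=f-D$. We have
$\e^f-\e^{f-D}\geq D\,\e^{f-D}\geq D(1+f-D)$. Integrating and using \eqref{var},
\begin{equation}\label{gain}
\int\e^f\,d\mu-\int\e^{Q_sf}\,d\mu\geq\delta-\norm{D}_2\norm{f}_2-\norm{D}_2^2\geq(1-\eta-2\theta\eta^2)\,\delta .
\end{equation}
As $f$ has mean $0$, Jensen's inequality gives $\int\e^{-f}\,d\mu\geq1$. Combining \eqref{var}, \eqref{loss} and \eqref{gain}, we arrive at
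\[ \int\e^{-f}\,d\mu\int\e^{Q_sf}\,d\mu\leq1+\frac\delta\theta\Bigl((1+\eta^2)(1+\theta\eta)^2-\theta(1-\eta-2\theta\eta^2)\Bigr). \]
For $\eta\leq\frac1{20}$ we have $\theta\leq\frac54$, and so
\[ (1+\eta^2)(1+\theta\eta)^2\leq1+3\eta\leq(1+5\eta)(1-\tfrac98\eta)\leq\theta(1-\eta-2\theta\eta^2). \]
The theorem follows. \qed

\section*{Remarks}
In the situation of Lehec's question we have $k=3$, and the constant in Theorem~\ref{thm-tau} tends to $\frac34$ as $\eta\to0$. If moreover $f$ and $\mu$ are even, then $f$ is also orthogonal to the monomials of degree $3$, and the constant tends to $1$.

The value $k/4$ cannot be exceeded, however small $\eta$ is. Let $\phi\in\T_k(\gamma_1)$ be smooth with compact support. Expanding \eqref{tau} for $f=\epsilon\phi$ to second order gives $4a\int\phi^2\,d\gamma_1\leq\int(\phi')^2\,d\gamma_1$. Such functions approximate the Hermite polynomial of degree $k$ in the Gaussian Sobolev norm: cut it off, and restore the $k$ moment conditions with fixed bump functions. Hence $a\leq k/4$. For $p=2$, the same polynomial gives equality in Theorem~\ref{thm-p}~(i). The order $k^2$ in (ii) is also optimal for $p=2$: on $[-1,1]$, the span of the first $k+1$ Neumann eigenfunctions contains a non-zero element of $\T_k$.

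The scale $\sqrt k$ for the Lipschitz constant is the right one. On the Gaussian line, let $R=C\sqrt k$ and
\[ f(x)=-4R\,(x-R)_++P(x)\,\e^{-x^2/2}, \]
where $P$ is the polynomial of degree less than $k$ for which $f\in\T_k(\gamma_1)$. Orthogonality to $P$ gives $\int P^2\e^{-x^2/2}\,d\gamma_1\leq4R\,\e^{-R^2/4}\norm{P}_2$. By the usual bounds on Hermite polynomials, for some universal $C_0$ the left side is at least $C_0^{-k}\norm{P}_2^2$, while $P\e^{-x^2/2}$ and its derivative are bounded by $C_0^k\norm{P}_2$. If $C$ is a large universal constant, they are thus bounded by $1$. Then $f$ is $(4R+1)$-Lipschitz, $\int\e^{-f}\,d\gamma_1\geq\e^{4R^2-1}$, and $f\boxdot c\geq-1$ on the negative half-line. So \eqref{tau} fails for $a=1$, whatever $k$ is.

We do not know whether the factor $1+5\eta$ can be removed from Theorem~\ref{thm-tau} for small $\eta$. Finally, log-concavity is essential to Lemma~\ref{local}, and our argument does not apply to the discrete cube, for which the question of \cite{mn} was originally asked.

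\end{document}
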